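\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hall-Littlewood polynomials]{A direct proof that the
Gaussent-Littelmann and Macdonald formulas agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klostermann proved that in type $A_n$ the Gaussent-Littelmann formula and
the Macdonald formula for Hall-Littlewood polynomials agree tableau by
tableau, and even column by column. We give a short direct proof. Up to a
power of $q$, the Gaussent-Littelmann factor of a column is the probability
that a sequence of random moves clears the ones from the beginning of a word
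in zeros and ones. Clearing one position at a time produces Macdonald's
weight factor by factor.
\end{abstract}

\maketitle

\section{Introduction}

The Hall-Littlewood polynomials $P_\lambda$ interpolate between the Schur
functions and the monomial symmetric functions. They first arose in the
enumeration of subgroups of finite abelian $p$-groups, and as spherical
functions they exist for every root system. In type $A_n$, Macdonald
\cite{M} expanded them into monomials by a sum over semistandard Young
tableaux, each weighted by an explicit product. For arbitrary type there are
the formula of Schwer \cite{Sc}, which uses galleries of alcoves, and the
formula of Gaussent and Littelmann \cite{GL}, which uses one-skeleton
galleries.

In type $A_n$ the terms of the Gaussent-Littelmann formula are also indexed
by semistandard tableaux. Each term has one factor for every column, but this
factor is itself a sum over folded galleries of chambers. The main theorem of
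Klostermann \cite[Section 6]{K} identifies it with the part of Macdonald's
product that belongs to the same column. Her proof first establishes a
recurrence for the galleries and then checks, case by case, that Macdonald's
product obeys it. Bhattacharya \cite{Bh} later lifted the recurrence to the
Hecke algebra and derived Macdonald's formula from the lift. There, too, the
weights are identified by matching recurrences and initial values.

In this article we prove Klostermann's theorem by evaluating the sum over
galleries directly. Divided by $q$, the weights of the steps of a gallery are
the transition probabilities of a random word in zeros and ones. We group the
steps into sweeps from right to left. A sweep fails exactly when a one travels
past all the zeros in its way, and the number of these zeros does not depend
on how the earlier sweeps succeeded. This is why the sum is a product. The
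argument needs no recurrence for Macdonald's weights, no Hecke algebra and no
geometry of the affine Grassmannian. The independence of the sum from the
choices in its definition, which is an input in \cite{K}, comes out of the
proof. The two formulas are quoted only to say what is being compared; the
validity of neither is used.

Reading such weights as probabilities is a known idea. It underlies the work
of Diaconis and Ram \cite{DR} and of Bufetov \cite{Bu} on random walks on
Hecke algebras, and our moves are a special case of the stochastic six vertex
model. For the relation of that model to Hall-Littlewood processes and to
parabolic $R$-polynomials see \cite{BBW} and \cite{DH}. Related products occur
in Brenti's formula for maximal parabolic $R$-polynomials \cite{Br} and in the
lattice counts of Maglione and Voll \cite{MV}. Our contribution is the
evaluation of the gallery sum by sweeps.

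Section 2 fixes notation and Section 3 recalls the Gaussent-Littelmann
formula. In Section 4 we evaluate its factors and check that they are the
quantities defined by trees in \cite{K}. Section 5 recalls the Macdonald
formula, Section 6 states and proves the equality, and Section 7 contains an
example.

\section{Basics}

Put $N=n+1$ and $[x]=\{1,\dots,x\}$, with $[0]=\emptyset$. All identities
below are identities of rational functions in $q$. We may therefore assume
that $q>1$ is real, so that $t=q^{-1}$ lies between $0$ and $1$.

\subsection{Hall-Littlewood polynomials}
The Weyl group $W=S_N$ acts on
$\mathbb A=\mathbb R^N/\mathbb R(1,\dots,1)$ by $w\epsilon_a=\epsilon_{w(a)}$.
Its simple reflections are $s_j=(j,j+1)$ and its length function is $l$. For
$A\subset[N]$ let $\epsilon_A=\sum_{a\in A}\epsilon_a$. The fundamental
coweights are $\omega_m=\epsilon_{[m]}$, and the half sum $\rho$ of the
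positive roots satisfies $\langle\epsilon_a,\rho\rangle=\frac{N+1}{2}-a$. We
regard a dominant coweight $\lambda$ as a partition with at most $n$ parts.
The coefficients $L_{\lambda,\mu}$ are defined by the expansion
\[
P_\lambda=\sum_{\mu\text{ dominant}}
q^{-\langle\lambda+\mu,\rho\rangle}L_{\lambda,\mu}(q)\,m_\mu
\]
of the Hall-Littlewood polynomial with parameter $t$ into monomial symmetric
functions.

\subsection{Young tableaux}
A \textbf{column} is a non-empty proper subset of $[N]$, written increasingly
from top to bottom. For columns $A,B$ with $|A|\ge|B|$, and also for
$B=\emptyset$, put
\[
d(x)=|A\cap[x]|-|B\cap[x]|\qquad(0\le x\le N).
\]
The pair $(A,B)$ is \textbf{semistandard} if the rows weakly increase when $B$
is placed to the right of $A$, or equivalently if $d(x)\ge0$ for all $x$. We
list the columns of a tableau $T=(C_0,\dots,C_r)$ from left to right and put
$C_{r+1}=\emptyset$. The set of semistandard tableaux of shape $\lambda$ and
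content $\mu=\sum_i\epsilon_{C_i}$ is denoted by $SSYT(\lambda,\mu)$.

\subsection{Chambers and reduced words}
The \textbf{chambers} are the cones
\[
wC^-=\{x\in\mathbb A\mid x_{w(1)}\le\dots\le x_{w(N)}\},\qquad w\in W,
\]
where $C^-$ is the anti-dominant one. The \textbf{wall of type $j$} of $wC^-$
is the hyperplane $x_{w(j)}=x_{w(j+1)}$. Crossing it leads to $ws_jC^-$.

For a column $A$ let $z_1<\dots<z_p$ be the elements of $[N]\setminus A$, and
put $A^-=\{p+1,\dots,N\}$. Then
\begin{equation}\label{ray}
\epsilon_A\in wC^-\iff A=wA^-.
\end{equation}
The shortest such $w$ is the permutation $w_A$ whose values are
$z_1,\dots,z_p$ followed by the elements of $A$ in increasing order. Put
$l(A)=l(w_A)$. We call $(i_1,\dots,i_l)$ a \textbf{reduced word for $A$} if
$s_{i_1}\cdots s_{i_l}$ is a reduced expression of $w_A$. We say that $s_j$
\textbf{increases} $A$ if $j\in A$ and $j+1\notin A$. The following facts are
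standard; see \cite{St} for the general theory behind (iii).

\begin{lemma}\label{words}
Let $A$ be a column.
\begin{itemize}
\item[(i)] The concatenation of the (possibly empty) sequences
$(z_k-1,z_k-2,\dots,k)$ for $k=1,\dots,p$ is a reduced word for $A$.
\item[(ii)] $l(A)=\langle\omega_{|A|}+\epsilon_A,\rho\rangle$.
\item[(iii)] Any two reduced words for $A$ are related by exchanges of
neighbouring letters $j,k$ with $|j-k|\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $l(s_jw_A)<l(w_A)$ if and only if $j+1$ precedes $j$ among the values
of $w_A$, that is, if and only if $s_j$ increases $A$. In that case
$s_jw_A=w_{s_jA}$. So the reduced words for $A$ record the ways of getting
from $A$ to $A^-$ by increasing reflections.

The word in (i) does this by moving the gap at $z_k$ down to $k$, for
$k=1,\dots,p$. Both sides of (ii) vanish for $A^-$ and drop by one under an
increasing reflection. For (iii), suppose that $s_j\ne s_k$ both increase $A$.
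Then $|j-k|\ge2$. If $\mathbf u$ is a reduced word for $s_js_kA$, then
$(j,k,\mathbf u)$ and $(k,j,\mathbf u)$ are reduced words for $A$ that differ
by one exchange. By induction on $l(A)$, any two reduced words with the same
first letter are related, and (iii) follows.
\end{proof}

\section{Gaussent-Littelmann formula}

We write out the formula of \cite{GL} for type $A_n$, with the conventions of
\cite[Section 3]{K}. The one-skeleton gallery of $T=(C_0,\dots,C_r)$ is the
path from the origin with steps $\epsilon_{C_r},\dots,\epsilon_{C_0}$. By
\cite{GL} it is positively folded exactly when $T$ is semistandard.

Consider a vertex at which a step $\epsilon_B$ is followed by a step
$\epsilon_A$, where $|A|\ge|B|$. Every vertex is special, so after a
translation the residue chambers at this vertex are the chambers above. The
incoming edge is then $[0,-\epsilon_B]$ and the outgoing edge is
$[0,\epsilon_A]$. The edges of the same type as the latter are the
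$[0,\epsilon_{A'}]$ with $|A'|=|A|$, and by \eqref{ray} each chamber contains
exactly one of them. Such an edge forms a \textbf{minimal pair} with
$[0,-\epsilon_B]$ if the two lie in opposite chambers, that is, if
$\epsilon_{A'}$ and $\epsilon_B$ lie in a common chamber. By \eqref{ray} this
means $B\subset A'$.

\begin{definition}\label{defc}
Let $A,B$ be columns with $|A|\ge|B|$. Choose a chamber $S$ containing
$-\epsilon_B$ and a reduced word $\mathbf i=(i_1,\dots,i_l)$ for $A$. A
\textbf{positively folded gallery} of type $\mathbf i$ is a sequence of
chambers $(D_0=C^-,D_1,\dots,D_l)$ whose steps are of the following kinds,
where $H$ is the wall of type $i_k$ of $D_{k-1}$.
\begin{itemize}
\item If $H$ does not separate $D_{k-1}$ from $S$, the $k$th step crosses $H$
(a positive crossing, of weight $q$).
\item If $H$ separates $D_{k-1}$ from $S$, the $k$th step either crosses $H$
(a negative crossing, of weight $1$) or has $D_k=D_{k-1}$ (a positive folding,
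of weight $q-1$).
\end{itemize}
The weight of the gallery is the product of the weights of its steps. Let
$c(A,B)$ be the total weight of those galleries for which the edge of $D_l$ of
the same type as $[0,\epsilon_A]$ forms a minimal pair with $[0,-\epsilon_B]$.
Finally put $c(A)=c(A,\emptyset)=q^{l(A)}$.
\end{definition}

Proposition \ref{product} will show that $c(A,B)$ does not depend on $S$ or
$\mathbf i$.

\begin{theorem}[Gaussent-Littelmann \cite{GL}]\label{GLformula}
For dominant coweights $\lambda$ and $\mu$,
\[
L_{\lambda,\mu}(q)=\sum_{T\in SSYT(\lambda,\mu)}c(T),
\qquad\text{where}\quad c(T)=\prod_{i=0}^{r}c(C_i,C_{i+1}).
\]
\end{theorem}

\section{Combinatorial Gaussent-Littelmann formula}

Throughout this section $A$ and $B$ are columns with $|A|\ge|B|$, and
$p=N-|A|$.

\subsection{Random words}
Let $y=y_1\cdots y_N$ be a word in zeros and ones. The random
\textbf{move $j$} changes only the two letters $y_jy_{j+1}$, by the rule
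\[
00\to00,\qquad 11\to11,\qquad 10\to01,\qquad
01\to\begin{cases}10&\text{with probability }t,\\
01&\text{with probability }1-t.\end{cases}
\]
Successive moves use independent random choices. We regard $\epsilon_B$ as the
word whose ones are in the positions $B$.

\begin{lemma}\label{random}
For every choice of $S$ and $\mathbf i$, the number $q^{-l(A)}c(A,B)$ is the
probability that the moves $i_1,\dots,i_l$, in this order, turn $\epsilon_B$
into a word that begins with $p$ zeros.
\end{lemma}

\begin{proof}
Divide the weight of each step by $q$. The two cases of Definition \ref{defc}
then offer a crossing of weight $1$, respectively a crossing of weight $t$ and
a folding of weight $1-t$. These are the transition probabilities of a random
gallery.

Attach to the chamber $wC^-$ the word $y$ with $y_k=1$ if and only if
$w(k)\in B$. The first word is $\epsilon_B$. A crossing of type $j$ exchanges
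$y_j$ and $y_{j+1}$, and a folding does nothing. The linear form
$x_{w(j)}-x_{w(j+1)}$ is $\le0$ on $wC^-$ and has the value $y_{j+1}-y_j$ at
the point $-\epsilon_B$ of $S$. Hence the wall of type $j$ separates $wC^-$
from $S$ if $y_jy_{j+1}=01$, and does not if $y_jy_{j+1}=10$. If
$y_j=y_{j+1}$, neither kind of step changes the word. So whatever the current
chamber is, a step of type $j$ acts on its word as the move $j$.

The condition on the last chamber $wC^-$ is $B\subset wA^-$, which says that
$y_1=\dots=y_p=0$.
\end{proof}

\subsection{Product formula}

\begin{proposition}\label{product}
For every choice of $S$ and $\mathbf i$,
\begin{equation}\label{closed}
c(A,B)=q^{l(A)}\prod_{b\in B\setminus A}\bigl(1-t^{d(b-1)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Moves $j,k$ with $|j-k|\ge2$ act on disjoint positions, so they commute. By
Lemma \ref{words} we may thus compute the probability of Lemma \ref{random} by
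performing $p$ \textbf{sweeps}, the $k$th of which consists of the moves
$z_k-1,z_k-2,\dots,k$. Say that the $k$th sweep \emph{succeeds} if it leaves a
zero in position $k$. Later sweeps do not touch this position, so we want the
probability that all sweeps succeed.

Fix any outcome in which the first $k-1$ sweeps succeed, and put $z=z_k$.
These sweeps have only permuted the letters in positions smaller than $z$.
Therefore position $z$ holds a one if and only if $z\in B$. To its left there
are still $|B\cap[z-1]|$ ones, and they all lie in the positions
$k,\dots,z-1$. The number of these positions is $z-k=|A\cap[z-1]|$. Hence
\begin{center}
\emph{the positions $k,\dots,z-1$ hold exactly $d(z-1)$ zeros.}
\end{center}

Now run the $k$th sweep. If position $j+1$ holds a zero just before the move
$j$, then position $j$ holds a zero just after it, and so on down to position
$k$. So the sweep fails if and only if it starts with a one in position $z$
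and every move takes this one a step to the left. The one passes another one
with certainty, and it passes a zero with probability $t$. Thus the sweep
succeeds with probability $1$ if $z\notin B$, and with probability
$1-t^{d(z-1)}$ if $z\in B$.

This number does not depend on the outcome we fixed. The probability that the
first $k$ sweeps succeed is therefore this number times the probability that
the first $k-1$ succeed (trivially so if the latter is zero). Taking
$k=1,\dots,p$ gives \eqref{closed}.
\end{proof}

\subsection{Recurrence}
In \cite[Section 4.5]{K} the symbol $c(A,B)$ is introduced by means of a tree.
We check that this gives the same number, so that our result holds for either
definition. Nothing else depends on this subsection.

Let $s_j$ increase $A$. Conditioning on the first move in Lemma \ref{random},
for a reduced word that starts with $j$, gives Klostermann's recurrence
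\begin{equation}\label{rec}
c(A,B)=\begin{cases}
c(s_jA,s_jB)+(q-1)\,c(s_jA,B)&\text{if }j\notin B,\ j+1\in B,\\
q\,c(s_jA,s_jB)&\text{otherwise.}
\end{cases}
\end{equation}
Her tree has a semistandard pair as its root. At each vertex $(A,B)$ with
$A\neq A^-$ a reflection $s_j$ increasing $A$ is chosen. The children are the
semistandard pairs on the right of \eqref{rec}, and the edges, labelled
$s_j^-$, $id_j^+$ and $s_j^+$ in \cite{K}, carry the coefficients $1$, $q-1$
and $q$. The value of the tree is the sum, over all paths from the root to a
leaf, of the products of these coefficients.

\begin{corollary}
Every such tree with root $(A,B)$ has the value $c(A,B)$.
\end{corollary}

\begin{proof}
If a pair is not semistandard, the least $b$ with $d(b)<0$ lies in
$B\setminus A$ and has $d(b-1)=0$. By \eqref{closed}, the terms of \eqref{rec}
that the tree omits are therefore zero. A leaf is a semistandard pair
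$(A^-,B')$. It has $B'\subset A^-$, and so $c(A^-,B')=1$.
\end{proof}

\section{Macdonald formula}

For a partition $\nu$ with conjugate $\nu'$ put $m_j(\nu)=\nu'_j-\nu'_{j+1}$.
Let
\[
\varphi_k(t)=(1-t)(1-t^2)\cdots(1-t^k),\qquad
b_\lambda(t)=\prod_{j\ge1}\varphi_{m_j(\lambda)}(t),
\]
where $\varphi_0=1$. For a semistandard tableau $T$ let $\lambda^{(a)}$ be the
shape formed by the entries $\le a$. Let $I_a$ be the set of those $j\ge1$ for
which the strip $\lambda^{(a)}/\lambda^{(a-1)}$ meets the $j$th column but not
the $(j+1)$st, and put
\[
\varphi_T(t)=\prod_{a=1}^N\ \prod_{j\in I_a}
\bigl(1-t^{m_j(\lambda^{(a)})}\bigr).
\]

\begin{theorem}[Macdonald {\cite[III, (5.8)--(5.11)]{M}}]\label{Mformula}
For a dominant coweight $\lambda$,
\[
P_\lambda=\sum_{\mu\text{ dominant}}\ \sum_{T\in SSYT(\lambda,\mu)}
\frac{\varphi_T(t)}{b_\lambda(t)}\,m_\mu .
\]
\end{theorem}

As in \cite{K} we sort the factors by columns. Let $T=(C_0,\dots,C_r)$, so
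that $C_i$ is the $(i+1)$st column, and let $d$ belong to the pair
$(C_i,C_{i+1})$. Then $i+1\in I_a$ means $a\in C_i\setminus C_{i+1}$, and
$m_{i+1}(\lambda^{(a)})=d(a)$. Hence
\begin{equation}\label{columns}
\frac{\varphi_T(t)}{b_\lambda(t)}
=\prod_{i=0}^r\frac{\varphi_{C_i}(t)}{\varphi_{m_{i+1}(\lambda)}(t)},
\qquad\text{where}\quad
\varphi_{C_i}(t)=\prod_{a\in C_i\setminus C_{i+1}}\bigl(1-t^{d(a)}\bigr).
\end{equation}

\begin{remark}
In \cite{K} the exponent is described as the size of the \emph{head} of the
box containing $a$. Pad $C_{i+1}$ with entries $\infty$. The head consists of
its boxes in the first $|C_i\cap[a]|$ rows whose entries are at least $a$. For
$a\notin C_{i+1}$ there are $|C_i\cap[a]|-|C_{i+1}\cap[a]|=d(a)$ of them, so
$\varphi_{C_i}$ has the same meaning here as there.
\end{remark}

\section{Comparison of the formulas}

Write $\lambda_{(i)}=\omega_{|C_i|}$ and $\mu_{(i)}=\epsilon_{C_i}$ for the
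shape and the content of the column $C_i$. They add up to the shape and the
content of $T$.

\begin{theorem}[Klostermann \cite{K}]\label{main}
Let $T=(C_0,\dots,C_r)$ be any semistandard tableau of type $A_n$, of shape
$\lambda$ and content $\mu$. For $0\le i\le r$,
\[
c(C_i,C_{i+1})=t^{-\langle\lambda_{(i)}+\mu_{(i)},\rho\rangle}\,
\frac{\varphi_{C_i}(t)}{\varphi_{m_{i+1}(\lambda)}(t)},
\]
where for $i=r$ the left side is $c(C_r)$. Consequently
\[
c(T)=t^{-\langle\lambda+\mu,\rho\rangle}\,\frac{\varphi_T(t)}{b_\lambda(t)},
\]
and the formulas of Theorems \ref{GLformula} and \ref{Mformula} agree term by
term.
\end{theorem}

\subsection{Proof of equality}

\begin{proof}
Put $A=C_i$ and $B=C_{i+1}$. The function $d$ is non-negative, with $d(0)=0$
and $d(N)=m_{i+1}(\lambda)$. It rises by one at each element of
$A\setminus B$, falls by one at each element of $B\setminus A$, and does not
change elsewhere. Therefore
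\[
\varphi_{m_{i+1}(\lambda)}(t)
=\prod_{x=1}^N\frac{\varphi_{d(x)}(t)}{\varphi_{d(x-1)}(t)}
=\frac{\prod_{a\in A\setminus B}(1-t^{d(a)})}
      {\prod_{b\in B\setminus A}(1-t^{d(b-1)})}
=\frac{\varphi_{C_i}(t)}{t^{l(A)}\,c(A,B)}.
\]
The last step is \eqref{closed}, which for $B=\emptyset$ holds by definition.
By Lemma \ref{words}(ii) we have
$l(A)=\langle\lambda_{(i)}+\mu_{(i)},\rho\rangle$, and the first assertion
follows. Multiplying over $i$ and using \eqref{columns} gives the second.
\end{proof}

\begin{remark}
The telescoping product is the one-column form of Macdonald's relation
$\varphi_T=b_\lambda\psi_T$ between his two tableau weights
\cite[III, Section 5]{M}. Thus each factor of $\psi_T$ is the probability
that one sweep succeeds, given that the earlier ones did.
\end{remark}

\section{Example}

In type $A_4$ let $T=(C_0,C_1)$ with $C_0=\{1,2,4\}$ and $C_1=\{3,5\}$. For
this pair the values $d(1),\dots,d(5)$ are $1,2,1,2,1$.

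\medskip\noindent\textbf{Gaussent-Littelmann formula.}
The gaps of $C_0$ are $3$ and $5$, so the sweeps are $(2,1)$ and $(4,3,2)$,
and $l(C_0)=5$. The first sweep turns $\epsilon_{C_1}=00101$ into
\[
00101,\quad 01001,\quad 10001
\qquad\text{with probabilities}\qquad 1-t,\quad t(1-t),\quad t^2 .
\]
It succeeds in the first two cases. In both of them the positions $2,3,4$ hold
two zeros, so the second sweep succeeds with probability $1-t^2$. Hence
$c(C_0,C_1)=q^5(1-t^2)^2$. Moreover $l(C_1)=1$, so $c(C_1)=q$.

\medskip\noindent\textbf{Macdonald formula.}
Here $\rho=(2,1,0,-1,-2)$, $m_1(\lambda)=1$ and $m_2(\lambda)=2$. The two
columns contribute
\[
t^{-5}\,\frac{(1-t)(1-t^2)(1-t^2)}{1-t}=q^5(1-t^2)^2
\qquad\text{and}\qquad
t^{-1}\,\frac{(1-t)(1-t^2)}{(1-t)(1-t^2)}=q .
\]

\end{document}
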